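# Absolutely stable ergodicity breaking in three dimensions with nearly optimal lifetime and capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite-range spin models in three dimensions and prove that they break ergodicity at nonzero temperature under every sufficiently weak $k$-local quantum perturbation. The perturbation may couple the spins to thermal reservoirs, whose dynamics we treat exactly. A cube of side $L$ supports $\exp[\Omega(L^2/\ln^2L)]$ nonergodic states, each with lifetime $\exp[\Omega(L^2/\ln L)]$. Earlier proofs of absolute stability in three dimensions reached lifetimes exponential only in $L$. Our states are false vacua that no higher-form symmetry distinguishes. More generally, we obtain $\exp[\Omega(L^3/\sqrt{\ln\tau\,\ln^5L})]$ states with lifetime $\tau$, for $\tau$ ranging from a power of $L$ up to the value above. Both exponents are optimal, up to powers of $\ln L$, among classical parent Hamiltonians. The models are not translation invariant.

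---

An ergodic many-body system eventually forgets everything about its initial state except its symmetry charges. We call a failure of ergodicity *absolutely stable* if the memory time diverges with system size even under arbitrary weak perturbations and contact with a heat bath. Codes on expander graphs show this behavior [1–3], but their interactions are not spatially local. In physical dimensions the main obstacle is false-vacuum decay. The three-dimensional Ising ferromagnet keeps its magnetization for a time $e^{\Theta(L^2)}$ [4,5], yet a longitudinal field makes this time finite.

*Topologically fragmented* models [6] resist perturbations for long but finite times. Stahl, Hart, and Nandkishore [7] combined them with exact emergent symmetry [8] and argued heuristically that a three-dimensional membrane model has $e^{o(L)}$ absolutely stable states, many in each symmetry sector. Proofs have since appeared for other models. *Gauge theory* with group $\mathbb Z_2$ on the three-torus has eight sectors with lifetime $e^{\Omega(L)}$. This survives a uniform field [9,10] and all weak diagonal perturbations [11], and the thermodynamics also survives quantum perturbations [12]. A *hierarchical* model stores a bit stably in two dimensions [13]. *Self-correcting quantum memories* can be stable to noncommuting perturbations [14,15]. They exist in three dimensions [16], where they store nearly $L$ qubits, but stabilizer codes there cannot keep a qubit longer than $e^{O(L)}$ [17]. We know of no three-dimensional model with an absolutely stable lifetime beyond $e^{O(L)}$. Must stability cost a full power of $L$ in the exponent?

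In this Letter we show that it costs at most a logarithm. The idea is to hide information from local probes only up to the length $\ln L$, and to use all longer scales to build an energy barrier. We lay out an expander code with wires, as in Ref. [18], and take its product with a small surface code, in the manner of distance balancing [19]. Reference [17] similarly spends polylogarithmic overhead to turn barriers into lifetimes for unperturbed quantum codes. We control perturbations by extending Thorngren's gauge averaging [11] to $k$-local quantum terms and reservoirs.

*The model in three dimensions.*—Arithmetic on bit strings is modulo 2, and $|\cdot|$ is Hamming weight. The symbols $c$ and $C$ denote positive constants independent of $L$, which is always large.

There are constants $D$ and $\alpha\le1$ such that, for every large even $n$, some binary matrix $h_0$ with $n$ columns and at most $n/2$ rows has nonzero rows, row and column weights below $D$, and
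$$|h_0y|\ge|y|\quad\text{whenever}\quad|y|\le w\equiv\alpha n.\tag{1}$$
A random biregular expander gives such a matrix [20]. We call the columns *bits* and the rows *junctions*.

Choose a set $I$ of bits such that restriction to $I$ maps $\ker h_0$ bijectively onto $\mathbb F_2^I$. Then $|I|\ge n/2$. For each $j\in I$, append a weight-one row that *pins* bit $j$. The resulting matrix $h$ obeys Eq. (1), has weights at most $D$, and has trivial kernel. Set $\eta=1/(2560D^2)$ and fix $I'\subset I$ of size $\lfloor\eta w\rfloor$. Let $\mathcal X$ contain the words of $\ker h_0$ that vanish on $I\setminus I'$. Then
$$|\mathcal X|=2^{\lfloor\eta w\rfloor},\qquad|hx|\le\eta w,\qquad|x+x'|>w\tag{2}$$
for distinct $x,x'\in\mathcal X$. These words will label our states. Low-energy words of this kind also underlie spin-glass order on expanders [2].

Next we turn the bits into wires. Take $n=m^2$ and place the bits in a square array of spacing
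$$r=\lceil100\ln L\rceil.$$
Over each bit raise a vertical path of $3D^2mr$ unit edges. Give each junction $a$ a height $rz_a$, with integer $1\le z_a\le3D^2m$. Require distinct heights for two junctions whenever a row or column of the array contains a bit of each. A junction conflicts with at most $2D^2m$ others, so a greedy assignment works.

For each junction, choose one of its bits. At the junction's height, extend an arm from each of its other bits to the chosen one, first along $\hat x$ and then along $\hat y$. The path over bit $j$ and its arms form an abstract tree $T_j$, rooted at the bottom. Different trees may share lattice sites without interacting.

We use three complexes, each consisting of 0-cells, 1-cells, and an incidence map between them.

- In $W$, the 0-cells are the vertices of the trees. The 1-cells are the edges of the trees and the junctions. Junction $a$ is incident to one vertex of each $T_j$ with $h_{aj}=1$, at the site where its arms meet.
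- $A$ is a path of $r$ edges with its two end vertices deleted.
- $B$ is an ordinary path with $r$ vertices.

Thus $A\otimes B$ is a surface code. The cells of $W\otimes A\otimes B$ are triples $(t,u,v)$, with degree equal to the number of 1-cells in the triple. The coboundary $d=d_W+d_A+d_B$ obeys $d^2=0$. Place a qubit on each cell $e$ of degree one, and call the cells $p$ of degree two *plaquettes*. The Hamiltonian is
$$H_0=J\sum_p\frac{1-\prod_{e\in p}Z_e}{2},\qquad H_0|\sigma\rangle=J\,|d\sigma|\,|\sigma\rangle.\tag{3}$$
We call $d\sigma$ the *flux* of the configuration $\sigma$. It is unchanged by the gauge moves $\sigma\to\sigma+dg$, which are generated by the cells of degree zero. These moves are local symmetries of $H_0$, and we impose no Gauss law.

The Supplement places this *module* in a cube of side $(3D^2m+3)r$, with finite-range interactions and a bounded number of qubits per site. Given $\ell\le L$, we take the largest even $m$ for which the module fits in a cube of side $\ell$. The full model consists of $M=\lfloor L/\ell\rfloor^3$ such modules. Let $q$ bound the number of plaquettes containing a qubit.

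The cohomology of $A$ is $\mathbb F_2$ in degree one, and that of $B$ is $\mathbb F_2$ in degree zero. By the Künneth formula, the first cohomology of a module is $\ker h=0$. The ground state is therefore unique up to gauge moves, and every product of $Z$'s that commutes with those moves is a product of plaquettes. The model has no higher-form symmetry sectors to resolve.

To define labels, measure distance in each factor along its incidence graph, and take the maximum over the three factors. Split the flux into components, joining plaquettes at distance at most 2. A component $\gamma$ is *small* if $|\gamma|<r/20$. Let $\Gamma(\sigma)$ be the union of the other, *large*, components. The Supplement shows that each small $\gamma$ equals $d\chi_\gamma$ for a nearby filling $\chi_\gamma$, which we fix once and for all. The corrected configuration
$$\sigma'=\sigma+\sum_{\gamma\text{ small}}\chi_\gamma$$
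has flux $\Gamma(\sigma)$. Fix a vertex $v_0$ of $B$ and read off the Wilson lines
$$y_j(\sigma)=\sum_{u\text{ edge of }A}\sigma'(\text{root of }T_j,\,u,\,v_0).\tag{4}$$

Conversely, fix an edge $u_0$ of $A$. For a word $x$, let $\sigma^x(t,u_0,v)=x_j$ for all vertices $t\in T_j$ and $v\in B$, and let $\sigma^x$ vanish elsewhere. Its flux is a string of $r$ plaquettes at each violated junction, so $|d\sigma^x|=r|hx|$.

**Lemma 1.** The word $y(\sigma)$ is gauge invariant, and:

(a) $|hy(\sigma)|\le40D^2|\Gamma(\sigma)|/r$.

(b) Flipping one qubit changes at most $D$ bits of $y$.

(c) $y(\sigma+\sigma^x)$ differs from $y(\sigma)+x$ in at most $D|hx|$ bits.

The proof is in the Supplement. By Eq. (2), the sets
$$S_x=\{\sigma:|y(\sigma)+x|\le w/2\},\qquad x\in\mathcal X,\tag{5}$$
are disjoint. A *sector* $S$ of the full model is a product of such sets, one for each module. The reference configurations $\sigma^x$ with $x\ne0$ have diverging energy and vanishing energy density, like the states proposed in Ref. [7].

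*Exact emergent symmetry.*—Give each qubit $e$ its own reservoir, of any finite dimension and with any Hamiltonian $H_e$. Consider
$$H=H_0+\sum_eH_e+V,\qquad V=\sum_{1\le|X|\le k}V_X,\qquad\max_e\sum_{X\ni e}\|V_X\|\le\epsilon.\tag{6}$$
Each Hermitian term $V_X$ acts on the qubits in $X$ and their reservoirs. The sets $X$ need not be spatially local, and may connect different modules. Trivial reservoirs give an isolated system.

Let $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$. Let $P_S$ project onto the configurations in $S$, and set $\rho_S=P_S\rho P_S/\operatorname{Tr}(P_S\rho)$. The boundary $\partial S$ consists of the configurations, inside or outside $S$, whose membership can be changed by flipping at most $k$ qubits. Our main result is the following.

**Theorem 1.** There are constants $b,c>0$, and for each $k$ constants $C_k,\epsilon_k>0$, with the following property. Suppose that
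$$\beta J\ge b,\qquad\beta\epsilon\le\epsilon_ke^{-qk\beta J},\qquad C_k\ln L\le\ell\le L.\tag{7}$$
Then the model has at least $\exp[cL^3/(\ell\ln^2L)]$ disjoint sectors, independent of $\beta$ and $V$. With $\tau=\exp(c\beta J\ell^2/\ln L)$, every sector obeys
$$\operatorname{Tr}(P_{\partial S}\rho)\le\tau^{-1}\operatorname{Tr}(P_S\rho),\tag{8}$$
$$\big\|e^{-iHt}\rho_Se^{iHt}-\rho_S\big\|_1\le\epsilon|t|/\tau\quad\text{for all }t.\tag{9}$$
If every $V_X$ commutes with all the $Z_e$, the factor $e^{-qk\beta J}$ may be dropped from Eq. (7).

The choice $\ell=L$ gives $\exp[\Omega(L^2/\ln^2L)]$ mutually orthogonal states with lifetime $\exp[\Omega(L^2/\ln L)]$. No bound depends on the size or spectrum of the reservoirs, and we make no Markov approximation.

The perturbation breaks the gauge symmetry, but the sectors are gauge invariant. Their weights can therefore be computed from the averaged distribution
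$$\mu(\sigma)=\mathbb E_g\operatorname{Tr}\big(|\sigma+dg\rangle\langle\sigma+dg|\,\rho\big),$$
with $g$ uniform. This distribution has the symmetry exactly. The next lemma, proved in the Supplement, says that it depends almost entirely on the flux.

**Lemma 2.** There is a constant $C_1$, independent of $k$, $\beta$, and $V$, such that under Eq. (7) any two configurations obey
$$\left|\ln\frac{\mu(\sigma)}{\mu(\tilde\sigma)}+\beta J\big(|d\sigma|-|d\tilde\sigma|\big)\right|\le C_1|d\sigma+d\tilde\sigma|+\frac1L.\tag{10}$$

The right side contains no term proportional to the number of flipped qubits. Such a term would require a Wilson operator that cannot be contracted locally. These first appear at order $r$ in perturbation theory, and their total effect is the $1/L$ in Eq. (10).

*Avoiding false-vacuum decay.*—We now prove Theorem 1. Choose $C_k$ so that $n$ is large enough for Eq. (1) and $w\ge\max(4Dk,1/\eta)$. Define
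$$\Delta=\frac{wr}{320D^2}.$$
Then $\Delta\ge8r$ and $\Delta\ge c\ell^2/\ln L$. We first study one module, with the configurations of all other modules fixed arbitrarily. Equation (10) holds for this conditional distribution.

Leaving a sector requires a great deal of large flux. If $\sigma\in\partial S_x$, Lemma 1(b) gives $w/4\le|y(\sigma)+x|\le w$. Equations (1) and (2) then give $|hy(\sigma)|\ge w/4-\eta w\ge w/8$. By Lemma 1(a),
$$\sigma\in\partial S_x\quad\Longrightarrow\quad|\Gamma(\sigma)|\ge\Delta.\tag{11}$$

That much flux is rare. Let $\mathcal G=\{\sigma:\Gamma(\sigma)=\varnothing\}$. For each possible value $\Gamma$, choose a configuration $\sigma_\Gamma$ whose flux is $\Gamma$. Adding $\sigma_\Gamma$ maps the set $\{\Gamma(\sigma)=\Gamma\}$ injectively into $\mathcal G$, so Lemma 2 gives
$$\mu\big(\Gamma(\sigma)=\Gamma\big)\le e^{1/L}e^{-(\beta J-C_1)|\Gamma|}\mu(\mathcal G).\tag{12}$$
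At most $C_2^s$ connected sets of $s$ plaquettes contain a given plaquette, for a constant $C_2\ge1$. Take $b=2(C_1+\ln C_2+1)$. Summing over all collections of large components,
$$\sum_\Gamma e^{-(\beta J/2-C_1)|\Gamma|}\le\exp\Big(CL^3\sum_{s\ge r/20}e^{-s}\Big)\le e^{1/L},\tag{13}$$
where we used $e^{-r/20}\le L^{-5}$. Equations (11)–(13) imply
$$\mu(\partial S_x)\le e^{2/L}e^{-\beta J\Delta/2}\mu(\mathcal G).\tag{14}$$

The false vacuum itself is much less rare. For $\sigma\in\mathcal G$, Lemma 1(a) gives $hy(\sigma)=0$, so $y(\sigma)=0$. Lemma 1(c) then puts $\sigma+\sigma^x$ in $S_x$, since $D\eta\le1/2$. Adding $\sigma^x$ changes at most $\eta wr=\Delta/8$ plaquettes. Since $C_1\le\beta J$, Lemma 2 gives
$$\mu(S_x)\ge e^{-1/L}e^{-\beta J\Delta/4}\mu(\mathcal G).\tag{15}$$
Hence $\mu(\partial S_x)\le\phi\,\mu(S_x)$, with $\phi=2e^{-\beta J\Delta/4}$.

Now take a sector $S=\prod_iS_{x_i}$ of the full model. In a configuration of $\partial S$, every module lies in $S_{x_i}\cup\partial S_{x_i}$ and at least one lies in $\partial S_{x_i}$. Applying the conditional bound to one module at a time gives
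$$\frac{\mu(\partial S)}{\mu(S)}\le M\phi(1+\phi)^M\le e^{-\beta J\Delta/8}.\tag{16}$$
The last step uses $M\le L^3$ and $\Delta\ge800\ln L$. Both $S$ and $\partial S$ are gauge invariant, so this proves Eq. (8). The number of sectors is $2^{M\lfloor\eta w\rfloor}\ge\exp[cL^3/(\ell\ln^2L)]$.

To pass to dynamics we use stationarity of the Gibbs state, as in Refs. [3,14,21]. Write $P=P_S$ and
$$\Psi_t=e^{-iHt}Pe^{iHt}\rho^{1/2}\big/\sqrt{\mu(S)}.$$
Because $\rho$ commutes with $H$, the evolved state is $\Psi_t\Psi_t^\dagger$, and $\|\Psi_t\|_2=1$. Each $V_X$ flips at most $k$ qubits, so $[H,P]=[V,P]P_{\partial S}$. Therefore
$$\|\partial_t\Psi_t\|_2=\frac{\|[H,P]\rho^{1/2}\|_2}{\sqrt{\mu(S)}}\le2\|V\|\sqrt{\frac{\mu(\partial S)}{\mu(S)}}.$$
We have $\|V\|\le C\epsilon L^3$ and $\|\Psi_t\Psi_t^\dagger-\Psi_0\Psi_0^\dagger\|_1\le2\|\Psi_t-\Psi_0\|_2$. Equation (16) now gives Eq. (9), after reducing $c$ to absorb the factor $CL^3$. ∎

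For classical $V$, Eq. (8) also controls any Markov chain that preserves the Gibbs measure and flips at most $k$ spins per step. Started in the Gibbs measure conditioned on $S$, the chain leaves $S$ within $t$ steps with probability at most $t/\tau$, by a union bound.

Removing the pins gives an equilibrium version. Take $\ell=L$ and use $h_0$ in place of $h$. For $x\in\ker h_0$, adding $\sigma^x$ changes no flux and shifts $y$ by $x$. The sets $\mathcal G\cap\{y=x\}$ thus have equal weights up to factors $e^{\pm1/L}$. By Eqs. (12) and (13), they together carry weight $1-O(1/L)$. Equation (15) becomes $\mu(S_x)\ge e^{-1/L}2^{-n}\mu(\mathcal G)$, which suffices because $n=o(\Delta)$. The perturbed Gibbs state then splits into at least $2^{n/2}$ long-lived components of asymptotically equal weight.

*Limits on lifetime and capacity.*—An absolutely stable model must in particular work at $V=0$. For classical parent Hamiltonians, this already shows that Theorem 1 is nearly the best possible.

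Consider any classical Hamiltonian on a cube of side $L$, with bounded local dimension, range, and strength. Let $\pi$ be its Gibbs measure at fixed $\beta$, and define
$$\mathcal D(f)=\sum_\sigma\pi(\sigma)\sum_{\tilde\sigma\sim\sigma}[f(\sigma)-f(\tilde\sigma)]^2,$$
where $\tilde\sigma\sim\sigma$ means that the two differ at one site. Up to constant factors, $\mathcal D$ is the Dirichlet form of Glauber dynamics.

**Theorem 2.** Let $\tau\ge2$, and let $\mathcal F$ be a linear space of functions on which $\mathcal D(f)\le\tau^{-1}\mathbb E_\pi f^2$. Then
$$\ln\dim\mathcal F\le CL^3/\sqrt{\ln\tau},$$
and $\dim\mathcal F\le1$ if $\tau\ge e^{CL^2}$.

The proof, in the Supplement, combines the standard canonical-path estimate [5] with the separator argument that Bravyi, Poulin, and Terhal used to bound code parameters [22].

Theorem 2 limits the number of slow relaxation modes, and hence the number of sectors. Suppose disjoint sets $S_i$ obey Eq. (8) for single-site changes, and let $f=\sum_ia_i1_{S_i}$. For $\tilde\sigma\sim\sigma$ we have $[f(\sigma)-f(\tilde\sigma)]^2\le2\sum_ia_i^21_{\partial S_i}(\sigma)$, so $\mathcal D(f)\le CL^3\tau^{-1}\mathbb E_\pi f^2$.

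Eliminating $\ell$ from Theorem 1, the largest number $\mathcal N(\tau)$ of absolutely stable sectors obeying Eq. (8) therefore satisfies
$$\frac{cL^3}{\sqrt{\ln\tau}\,\ln^{5/2}L}\le\ln\mathcal N(\tau)\le\frac{CL^3}{\sqrt{\ln\tau}}\tag{17}$$
for $L^C\le\tau\le e^{cL^2/\ln L}$, at fixed $k$ and fixed low temperature. The longest attainable $\ln\tau$ lies between $cL^2/\ln L$ and $CL^2$.

*Discussion.*—We have proved that symmetry-resolved ergodicity breaking of the kind proposed in Ref. [7] occurs in three dimensions at nonzero temperature. The number of states rises from $e^{o(L)}$ to as many as $\exp[\Omega(L^3/\ln^3L)]$, and the lifetime can come within one logarithm, in the exponent, of the Ising lifetime. The label can be read from a single measurement of all spins in the $Z$ basis, using Eqs. (4) and (5).

Our models are spatially patterned, with a pattern that depends on $L$. The proof therefore does not settle the stability of the translation-invariant rainbow models of Ref. [7], and it says nothing about two dimensions. As in Ref. [7], the lifetime is infinite only in the thermodynamic limit. We also assume bounded couplings to the reservoirs, and an initial state that is in equilibrium within its sector.

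The perturbation threshold is independent of $L$ but vanishes as the temperature goes to zero. For diagonal perturbations it is proportional to the temperature, as in Ref. [11]. For noncommuting perturbations our estimate is exponentially smaller. Adding the gauge moves to $H_0$ and using a spacetime expansion [15] might give a uniform threshold. Whether the logarithms in Eq. (17) are necessary remains open.

## References

[1] C. Yin, R. Nandkishore, and A. Lucas, arXiv:2405.12279.

[2] B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky, and V. Khemani, arXiv:2507.13342.

[3] T. Rakovszky, B. Placke, N. P. Breuckmann, and V. Khemani, arXiv:2412.09598.

[4] L. E. Thomas, Commun. Math. Phys. **126**, 1 (1989).

[5] F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, Lecture Notes in Mathematics **1717** (Springer, 1999).

[6] D. T. Stephen, O. Hart, and R. M. Nandkishore, Phys. Rev. Lett. **132**, 040401 (2024); C. Stahl, R. Nandkishore, and O. Hart, SciPost Phys. **16**, 068 (2024).

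[7] C. Stahl, O. Hart, and R. Nandkishore, arXiv:2410.08264.

[8] S. D. Pace and X.-G. Wen, Phys. Rev. B **108**, 195147 (2023).

[9] D. Poulin, R. G. Melko, and M. B. Hastings, Phys. Rev. B **99**, 094103 (2019).

[10] C. Stahl, B. Placke, V. Khemani, and Y. Li, arXiv:2601.06010.

[11] R. Thorngren, arXiv:2607.20605.

[12] S. Sengoku, W. Cao, and H. Watanabe, arXiv:2610.27938.

[13] S. Balasubramanian, M. Davydova, T.-C. Lin, and R. Thorngren, arXiv:2610.22548.

[14] J. Liu, D. Ma, and J. Fang, arXiv:2611.36879.

[15] C. Yin, Y. Li, V. Khemani, and T. Rakovszky, arXiv:2612.17294.

[16] S. Balasubramanian, M. Davydova, and T.-C. Lin, arXiv:2605.10943.

[17] A. C. Yuan, arXiv:2612.02133.

[18] T.-C. Lin, A. Wills, and M.-H. Hsieh, arXiv:2309.16104.

[19] M. B. Hastings, Quantum Inf. Comput. **17**, 1307 (2017); S. Evra, T. Kaufman, and G. Zémor, arXiv:2004.07935.

[20] M. Sipser and D. A. Spielman, IEEE Trans. Inf. Theory **42**, 1710 (1996).

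[21] R. Alicki, M. Horodecki, P. Horodecki, and R. Horodecki, Open Syst. Inf. Dyn. **17**, 1 (2010).

[22] S. Bravyi, D. Poulin, and B. Terhal, Phys. Rev. Lett. **104**, 050503 (2010).

[23] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

---

## Supplemental Material

Here we check that the model is local and prove Lemmas 1 and 2 and Theorem 2.

*Layout.*—Give each cell $t$ of $W$ its lattice position $\mathbf p(t)$, placing an edge at one of its endpoints. These positions lie on the lines of a cubic grid of spacing $r$. By the choice of heights, each horizontal grid line carries the arms of at most one junction. Each site therefore holds a bounded number of cells of $W$.

Number the cells of $A$ and $B$ along their paths by integers $\bar u,\bar v\in[0,r]$, with an edge taking the number of its left end. Place $(t,u,v)$ at
$$\mathbf p(t)+\bar u\,(1,-1,0)+\bar v\,(0,1,-1).$$
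Incident cells are a bounded distance apart, and the module fits in a cube of side $(3D^2m+3)r$.

A site $\mathbf s$ receives $(t,u,v)$ only if $\mathbf p(t)$ lies within $O(r)$ of $\mathbf s$, on the plane through $\mathbf s$ normal to $(1,1,1)$. A bounded number of grid lines come this close, and each crosses the plane once. Given $t$, the site determines $\bar u$ and $\bar v$. Hence each site holds a bounded number of cells. In particular, there are at most $CL^3$ cells in total, and a ball of radius $R$ in the metric of the main text contains at most $C(1+R)^3$ cells.

*Local triviality.*—Call a tree together with its junctions a *wire*. Distinct junctions on one wire differ in height by at least $r$, so any two junctions are at distance at least $2r$ in $W$. A ball of radius at most $r/2$ in $W$ therefore contains at most one junction and meets at most $D$ wires. It cannot contain all the vertices of a tree, because a step changes the height by at most one. A ball of this radius in $A$ or $B$ cannot reach both ends of the path.

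**Lemma 3.** Consider a ball of radius $R\le r/4$.

(a) Every set $s$ of plaquettes in the ball with $ds=0$ equals $d\chi$ for some $\chi$ in the concentric ball of radius $R+1$.

(b) Every set $z$ of qubits in the ball with $d^Tz=0$ equals $d^Tf$ for some $f$ in the concentric ball of radius $R+1$.

*Proof.* The ball is a product of balls in $W$, $A$, and $B$.

For (a), enlarge each factor by adding all 1-cells incident to its 0-cells. Each enlarged factor is closed under $d$, and $d$ is injective on it. Indeed, $d_A$ has no kernel, the kernel of $d_B$ is generated by the whole path, and a nonzero element of $\ker d_W$ contains a whole tree. Each factor thus has cohomology only in degree one. By the Künneth formula, the product has cohomology only in degree three, so the degree-two cocycle $s$ is a coboundary there.

For (b), add instead all 0-cells incident to the 1-cells of each factor. Each enlarged factor is closed under $d^T$, and we claim that $d^T$ is injective on it. The path $B$ has no cycles, and the only cycle of $A$ is the whole path. A nonzero cycle of $W$ must include a junction, since trees have no cycles. It cannot include exactly one, since its boundary would then have odd weight on each tree attached to that junction. This proves the claim. The product has homology only in degree zero, so the one-cycle $z$ is a boundary there. ∎

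Plaquettes incident to a common cell of degree three are within distance 2. Since $d^2\sigma=0$, each flux component therefore obeys $d\gamma=0$. A small component lies within $2|\gamma|-2$ of any of its cells. Lemma 3(a) thus provides a filling $\chi_\gamma$ that lies within $r/5$ of every cell of $\gamma$.

*Proof of Lemma 1.*—For each vertex $t$ of $W$, set $\omega_t(\sigma)=\sum_u\sigma(t,u,v_0)$, summed over the edges of $A$. Every vertex of $A$ lies on two edges. This gives $\omega_t(dg)=0$, so $y$ is gauge invariant. It also gives, for every 1-cell $t'$ of $W$,
$$\sum_u(d\sigma)(t',u,v_0)=\sum_{t\in t'}\omega_t(\sigma).\tag{S1}$$

(a) Call a wire *dirty* if it contains the $W$ coordinate of some plaquette of $\Gamma(\sigma)$. Apply Eq. (S1) to $\sigma'$. On a clean wire $j$ it shows that $\omega_t(\sigma')=y_j$ throughout $T_j$. At a junction $a$ whose wires are all clean, it then shows that $(hy)_a=0$. So $|hy|$ is at most $D$ times the number of dirty wires.

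In a large component $\gamma$, choose a maximal set of cells at mutual distances greater than $r/10$. The balls of radius $r/20$ around them are disjoint. Each contains at least $r/40$ cells of $\gamma$, because it either contains $\gamma$ or is exited by a path in $\gamma$ with steps of length at most 2. There are thus at most $40|\gamma|/r$ chosen cells. The balls of radius $r/10$ around them cover $\gamma$, and each meets at most $D$ wires. Summing over components proves (a).

(b) Flipping qubit $e$ changes the flux only at distance 1 from $e$. A component with no cell within distance 3 of $e$ is therefore a component both before and after the flip. It follows that $\sigma'$ changes only within $r/5+3\le r/2$ of $e$. This ball meets at most $D$ wires.

(c) Similarly, adding $\sigma^x$ affects only components within distance 2 of $d\sigma^x$. The corrected configuration changes by $\sigma^x$, plus fillings whose $W$ coordinates lie within $r/2$ of a junction violated by $x$. The first change adds $x$ to $y$. The second affects at most $D|hx|$ wires. ∎

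*Proof of Lemma 2.*—We first write $\mu$ as a polymer gas. Let $H_R=\sum_eH_e$ and $V(t)=e^{t(H_0+H_R)}Ve^{-t(H_0+H_R)}$. The Duhamel series gives
$$\mu(\sigma)\propto e^{-\beta J|d\sigma|}\,\Xi(\sigma),$$
$$\Xi(\sigma)=\sum_{\nu\ge0}(-1)^\nu\int_{\beta\ge t_1\ge\dots\ge t_\nu\ge0}\big\langle V(t_1)\cdots V(t_\nu)\big\rangle_\sigma\,d^\nu t.\tag{S2}$$
Here $\langle\cdot\rangle_\sigma$ is the expectation in the state $|\sigma+dg\rangle\langle\sigma+dg|\otimes e^{-\beta H_R}/Z_R$, averaged over $g$, and $Z_R=\operatorname{Tr}e^{-\beta H_R}$.

Let $\hat X$ be the set of cells within distance 3 of $X$, so that $|\hat X|\le Ck$. The operator $V_X(t)$ acts on the reservoirs of $X$ and on qubits within distance 2 of $X$. All gauge generators acting on those qubits lie in $\hat X$.

Expand Eq. (S2) into lists $(X_1,\dots,X_\nu)$, and link two entries when their sets $\hat X$ overlap. Operators in different connected groups commute. Their expectations factorize, because the state at fixed $g$ is a product and the components of $g$ are independent. Summing over the ways to interleave the groups factorizes the time integrals as well. Therefore
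$$\Xi(\sigma)=\sum_{\{Y_i\}\text{ disjoint}}\ \prod_i\zeta_\sigma(Y_i),$$
where $\zeta_\sigma(Y)$ collects the connected lists with $\bigcup_i\hat X_i=Y$. Each $\zeta_\sigma(Y)$ is gauge invariant and depends on $\sigma$ only inside $Y$.

To bound one list, insert the $Z$ basis between its factors. There are at most $2^{k\nu}$ sequences of intermediate configurations. Each step changes $H_0$ by at most $qkJ$, so it contributes a reservoir operator $O_i$ with $\|O_i\|\le e^{qk\beta J}\|V_{X_i}\|$. If the $V_X$ commute with all $Z_e$, the exponential is absent. Hölder's inequality for Schatten norms gives
$$\Big|\operatorname{Tr}\big(e^{-(\beta-t_1)H_R}O_1e^{-(t_1-t_2)H_R}\cdots O_\nu e^{-t_\nu H_R}\big)\Big|\le Z_R\prod_i\|O_i\|,$$
whatever the reservoirs may be. The time integral contributes $\beta^\nu/\nu!$.

Define $\lambda_X=2^k\beta e^{qk\beta J}\|V_X\|e^{2|\hat X|}$, and let $\theta$ be the maximum over cells $\kappa$ of $\sum_{X:\,\kappa\in\hat X}\lambda_X$. By Eq. (7), $\theta$ can be made as small as we like by choosing $\epsilon_k$ small. The terms linked to a given term have total $\lambda$ at most $Ck\theta$. Every connected list has a spanning tree, which we root at an entry whose set $\hat X$ contains $\kappa$. There are $\nu^{\nu-1}$ rooted labeled trees, and $\nu^{\nu-1}/\nu!\le e^{\nu-1}$. Hence, for small enough $\epsilon_k$,
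$$\sum_{Y\ni\kappa}|\zeta_\sigma(Y)|e^{2|Y|}\le\sum_{\nu\ge1}\frac{\nu^{\nu-1}}{\nu!}\,\theta\,(Ck\theta)^{\nu-1}\le1.\tag{S3}$$

We use the Kotecký–Preiss theorem [23] in the following form. Suppose that, for every set of cells $Y$,
$$\sum_{Y':\,Y'\cap Y\ne\varnothing}|\zeta(Y')|e^{2|Y'|}\le|Y|.$$
Then $\ln\Xi$ is a sum over clusters of polymers, and each term depends only on the weights in its cluster. The absolute values of the terms whose cluster meets $Y$, each multiplied by the exponential of the cluster's total size, sum to at most $|Y|$.

Equation (S3) verifies the hypothesis. Group the clusters by their union $U$, take real parts, and let $Y$ be a single cell. For every $\sigma$ we obtain
$$\ln\Xi(\sigma)=\sum_U\Phi_U(\sigma),\qquad\sum_{U\ni\kappa}|\Phi_U(\sigma)|e^{|U|}\le1,\tag{S4}$$
where $\Phi_U$ is gauge invariant and depends on $\sigma$ only inside $U$.

It remains to compare $\sigma$ with $\tilde\sigma$. By Eq. (S4), the terms with $|U|\ge r/20$ contribute at most $CL^3e^{-r/20}\le1/L$ to the difference of the logarithms.

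Suppose instead that $|U|<r/20$. Then $\Phi_U$ is a linear combination of characters $(-1)^{z\cdot\sigma}$ with $z\subset U$, and gauge invariance forces $d^Tz=0$. Split $z$ into components, joining qubits at distance at most 2. Each component is itself a cycle, and lies within $2|U|-2$ of one of its cells. By Lemma 3(b), $z=d^Tf$ for some $f$ within $2|U|$ of $U$, and so $z\cdot\sigma=f\cdot d\sigma$. This argument does not require $U$ to be spatially connected.

Consequently $\Phi_U(\sigma)=\Phi_U(\tilde\sigma)$ unless $U$ comes within $2|U|$ of a plaquette of $d\sigma+d\tilde\sigma$. By Eq. (S4) and the bound on the volume of balls, the remaining terms contribute at most
$$|d\sigma+d\tilde\sigma|\sum_{s\ge1}C(1+2s)^3\cdot2e^{-s}\equiv C_1|d\sigma+d\tilde\sigma|.$$
This proves Eq. (10). ∎

*Proof of Theorem 2.*—First consider a box with sides at most $s$ and any boundary condition. Denote its Gibbs measure by $\pi_\square$ and the corresponding form by $\mathcal D_\square$. Order its sites lexicographically.

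Given configurations $\sigma$ and $\tilde\sigma$, let $\xi_i$ agree with $\tilde\sigma$ on the first $i$ sites and with $\sigma$ elsewhere. Let $\xi_i'$ be the complementary mixture. For each $i$, the map $(\sigma,\tilde\sigma)\mapsto(\xi_i,\xi_i')$ is a bijection. Only $O(s^2)$ interactions cross the cut, so
$$\pi_\square(\sigma)\pi_\square(\tilde\sigma)\le e^{Cs^2}\pi_\square(\xi_i)\pi_\square(\xi_i').$$
By the Cauchy–Schwarz inequality,
$$\operatorname{Var}_\square f\le\frac{s^3}{2}\sum_i\sum_{\sigma,\tilde\sigma}\pi_\square(\sigma)\pi_\square(\tilde\sigma)\,[f(\xi_{i+1})-f(\xi_i)]^2\le e^{C's^2}\mathcal D_\square(f).$$
In the last step we changed variables to $(\xi_i,\xi_i')$ and summed over $\xi_i'$.

Now divide the cube into such boxes, separated by walls as thick as the interaction range. The walls contain at most $CL^3/s$ sites, and none are needed if $s=L$. Conditioned on the walls, the boxes are independent. The variance under a product measure is at most the sum of the expected variances in its factors, so
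$$\mathbb E_\pi\operatorname{Var}(f\mid\text{walls})\le e^{C's^2}\mathcal D(f).$$

Suppose $\dim\mathcal F$ exceeds the number of wall configurations. Then some nonzero $f\in\mathcal F$ has zero conditional mean for every wall configuration. For this $f$,
$$\mathbb E_\pi f^2\le e^{C's^2}\tau^{-1}\mathbb E_\pi f^2,$$
which is impossible if $\tau>e^{C's^2}$. Take $s$ to be the largest integer, at most $L$, that satisfies this inequality. If $s=L$, then $\dim\mathcal F\le1$. Otherwise $s\ge c\sqrt{\ln\tau}$, and $\ln\dim\mathcal F\le CL^3/s$ gives the claim. If no positive $s$ qualifies, then $\tau$ is bounded and the claim follows from the dimension of the space of all functions. ∎
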